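# The Poisson transform on $L^p(N)$: the exact parameter range, isometric weights, and the shape of the unipotent tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gimperlein, Krötz, Roncal and Thangavelu described the Poisson transforms of $L^2(N)$ on a Riemannian symmetric space by weighted Bergman norms, for $\operatorname{Re}\lambda$ in the open positive chamber. We extend their theorem to all $1<p<\infty$ and to all regular $\lambda$ with $\operatorname{Re}\lambda$ in the closed chamber. This includes the regular unitary parameters, where the Poisson kernel is not integrable. The range is exact: for every other $\lambda$ the target space is zero. For real $\lambda>0$ we give weights, on every symmetric space of noncompact type, that make the transform a multiple of an isometry. We also show that the base of the unipotent tube is always bounded but need not be convex.

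## 1. Introduction

Let $Z=G/K$ be a Riemannian symmetric space of noncompact type, where $G$ is a connected real form of a simply connected complex semisimple group $G_{\mathbb C}$. Write the Iwasawa decomposition $G=KA\bar N$ as $g\in \mathbf k(g)\mathbf a(g)\bar N$. Let $\theta$ be the Cartan involution, $\mathfrak g=\mathfrak k\oplus\mathfrak s$ the Cartan decomposition, and $N=\theta\bar N$. Let $\Sigma^+$ be the roots of $\mathfrak n$, $\mathfrak a^+$ the open positive chamber, $\rho$ the usual half sum, and $W$ the Weyl group.

For $\mu\in\mathfrak a^*$ write $\mu\ge0$ (resp. $\mu>0$) if $\langle\mu,\alpha\rangle\ge0$ (resp. $>0$) for all $\alpha\in\Sigma^+$. Call $\lambda\in\mathfrak a_{\mathbb C}^*$ *regular* if $\langle\lambda,\alpha\rangle\neq0$ for all roots $\alpha$. The Poisson transform is
$$P_\lambda f(g)=\int_N f(x)\,\mathbf a(g^{-1}x)^{\lambda+\rho}\,dx .$$
It takes values in a joint eigenspace $\mathcal E_\lambda$ of the invariant differential operators on $Z$, which depends only on $W\lambda$. For $\operatorname{Re}\lambda>0$ put $\mathbf c(\lambda)=\int_N\mathbf a(x)^{\lambda+\rho}dx$.

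Every $\phi\in\mathcal E_\lambda$ extends holomorphically to the crown domain $\Xi\subset G_{\mathbb C}/K_{\mathbb C}$ [KSt, Prop. 1.3]. Let $\Lambda$ be the connected component of $0$ in $\{Y\in\mathfrak n:\exp(iY)K_{\mathbb C}\in\Xi\}$, and put
$$m(Y)=\inf\{t>0:Y\in t\Lambda\}.$$
A *weight* is a positive continuous function $\mathbf w$ on $\Lambda$. For $1<p<\infty$ define
$$\|\phi\|_{\mathcal H}=\sup_{a\in A}a^{\operatorname{Re}\lambda-\rho}\Big(\int_N|\phi(na)|^pdn\Big)^{1/p},$$
$$\|\phi\|_{\mathcal B}=\sup_{a\in A}a^{\operatorname{Re}\lambda-\rho}\Big(\int_\Lambda\int_N|\phi(na\exp iY)|^p\,dn\,\mathbf w(Y)\,dY\Big)^{1/p}.$$
Let $\mathcal H^p_\lambda$ and $\mathcal B^p_{\lambda,\mathbf w}$ be the subspaces of $\mathcal E_\lambda$ on which these norms are finite. The substitution $Y\mapsto\operatorname{Ad}(a)Y$ shows that $\mathcal B^2_{\lambda,\mathbf w}$ is the space $\mathcal B(\Xi_S,\lambda)$ of [GKRT], with the same norm.

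### Previous results

To my knowledge, the best results so far are the following.

1. **Range.** By [GKRT, Thm. 1.1], $P_\lambda:L^2(N)\to\mathcal B^2_{\lambda,\mathbf w}$ is an isomorphism if $\operatorname{Re}\lambda>0$ and
$$\int_\Lambda\big\|\mathbf a(\exp(-iY)\,\cdot\,)^{\lambda+\rho}\big\|_{L^1(N)}^2\,\mathbf w(Y)\,dY<\infty. \tag{1.1}$$
Roncal and Thangavelu [RT] had earlier treated rank one cases.

2. **Isometry.** [GKRT] ask whether some weight makes $P_\lambda$ an isometry up to a constant (their "norm-sup identity"). They prove this for real hyperbolic spaces, with $p=2$, real $\lambda>0$ and weights $(1-|Y|^2)^\kappa$.

3. **The domain $\Lambda$.** Krötz and Opdam [KO, §8] asked whether $\Lambda$ is always bounded and whether it is convex. [GKRT, §3.1] prove boundedness for $\mathrm{GL}(n,\mathbb R)$ and several other classical groups, and list both questions as open in general.

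There is a parallel theory with $K$-orbits in place of $N$-orbits; see [BOS]. For unitary parameters in that setting see [Io, BoS] in rank one, and [Ka], which uses averages over balls, in higher rank.

### New results

**Theorem A.** Let $1<p<\infty$ and $\lambda\in\mathfrak a^*_{\mathbb C}$.

(i) Suppose that $\operatorname{Re}\lambda\ge0$ and $\lambda$ is regular. Then $P_\lambda:L^p(N)\to\mathcal H^p_\lambda$ is an isomorphism of Banach spaces. For $Y\in\Lambda$, the norm $\gamma(Y)$ of the operator $f\mapsto P_\lambda f(\,\cdot\,\exp iY)$ on $L^p(N)$ satisfies $\gamma(Y)\le C(1-m(Y))^{-L}$, with $C,L$ independent of $Y$. For every weight with $\int_\Lambda\gamma^p\,\mathbf w<\infty$,
$$P_\lambda:L^p(N)\to\mathcal B^p_{\lambda,\mathbf w}$$
is an isomorphism of Banach spaces. This applies to $\mathbf w_\kappa=(1-m^2)^\kappa$ for all large $\kappa$.

(ii) For every other $\lambda$, and every weight, $\mathcal H^p_\lambda=\mathcal B^p_{\lambda,\mathbf w}=\{0\}$.

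By Young's inequality, (1.1) implies our condition on $\mathbf w$ when $p=2$. So Theorem A contains [GKRT, Thm. 1.1]. When $\operatorname{Re}\lambda$ lies on a wall of the chamber, the kernel is not in $L^1(N)$ and no weight satisfies (1.1).

**Theorem B.** Let $1<p<\infty$ and let $\lambda>0$ be real. There is $\kappa_0$ such that for $\mathbf w=\mathbf w_\kappa$ with $\kappa\ge\kappa_0$,
$$\|P_\lambda f\|_{\mathcal B}=|\mathbf c(\lambda)|\Big(\int_\Lambda\mathbf w\Big)^{1/p}\|f\|_p\qquad(f\in L^p(N)). \tag{1.2}$$

The hypothesis that $\lambda$ is real cannot be dropped in general (Remark 7.1). We do not compute $\kappa_0$; for real hyperbolic spaces and $p=2$, [GKRT] give an explicit range.

**Theorem C.** The function $m$ is continuous and positive off $0$, it satisfies $m(tY)=|t|m(Y)$ for real $t$, and $\Lambda=\{m<1\}$. In particular, $\Lambda$ is bounded and star-shaped for every $G$. For $G=\mathrm{SL}(n,\mathbb R)$ with $n\ge4$, it is not convex.

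## 2. Notation and quoted results

Let $M=Z_K(A)$ and $\bar P=MA\bar N$. Let $I_\lambda$ be the Fréchet space of smooth right $M$-invariant functions on $G$ with $v(ga\bar n)=a^{\lambda+\rho}v(g)$. The group $G$ acts on it by left translation, denoted $\pi=\pi_\lambda$. Put $v_\lambda=\mathbf a(\cdot)^{\lambda+\rho}\in I_\lambda$. We identify $v\in I_\lambda$ with $v|_N$. Then $C_c^\infty(N)\subset I_\lambda$ and $P_\lambda f(g)=\int_Nf\cdot\pi(g)v_\lambda$.

For a function $h$ on a connected $A$-stable subgroup $N'\subset N$, put
$$h^a(x)=\det(\operatorname{Ad}(a)|_{\mathfrak n'})^{-1}\,h(a^{-1}xa).$$
This dilation preserves integrals, and
$$\pi_\lambda(a)v=a^{\rho-\lambda}v^a. \tag{2.1}$$

For a simple root $\alpha$, let $G_\alpha$ be the connected rank one subgroup whose Lie algebra is generated by $\mathfrak g^{\pm\alpha}$. Put $N_\alpha=N\cap G_\alpha$ and $A_\alpha=A\cap G_\alpha$. Then $N=U_\alpha\rtimes N_\alpha$, where $U_\alpha$ corresponds to the positive roots not proportional to $\alpha$ and is normalized by $G_\alpha$. Let $s_\alpha\in K\cap G_\alpha$ represent the simple reflection. Let $I^\alpha_\lambda$ be the analogue of $I_\lambda$ for $G_\alpha$ and $\lambda|_{\mathfrak a_\alpha}$. Its elements are sections of a line bundle over the sphere $N_\alpha\cup\{\infty\}$.

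We use the following known results. (F1) and (F2) hold for every connected linear semisimple group.

**(F1)** (Gindikin–Karpelevich; [He, Ch. IV, §6].) Let $U$ be the unipotent radical of a parabolic subgroup containing $MAN$. If $\mu\in\mathfrak a^*$ and $\langle\mu,\alpha\rangle>0$ for all roots $\alpha$ of $U$, then $\int_U\mathbf a(u)^{\mu+\rho}du<\infty$. Also, $\mathbf a(x)^\mu\le1$ on $N$ when $\mu\ge0$.

It follows that $I_\lambda\subset L^r(N)$ continuously for all $r>1$ when $\operatorname{Re}\lambda\ge0$. So $P_\lambda$ is then defined on $L^p(N)$.

**(F2)** (Knapp–Stein [KnS], Schiffmann [Sch].) For $\lambda\in i\mathfrak a^*$, $\pi_\lambda$ extends to a unitary representation on $L^2(N)$. Suppose also that $\langle\lambda,\alpha\rangle\ne0$, and put $s=s_\alpha$. There is a topological $G_\alpha$-isomorphism $J:I^\alpha_{s\lambda}\to I^\alpha_\lambda$ that is unitary for $L^2(N_\alpha)$. The operator $\mathbf J=1\otimes J$ on $L^2(N)=L^2(U_\alpha)\otimes L^2(N_\alpha)$ intertwines $\pi_{s\lambda}$ with $\pi_\lambda$. Moreover, $J$ is a singular integral operator on $N_\alpha$ whose kernel is smooth and homogeneous off the identity. Hence $J$ and its transpose $J^t$ are bounded on $L^p(N_\alpha)$ for $1<p<\infty$ [KV].

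**(F3)** (Oshima–Sekiguchi [OS]; see also [vdBS].) Let $\operatorname{Re}\lambda\ge0$. If $\phi\in\mathcal E_\lambda$ grows at most exponentially in the distance on $Z$, then $\phi(g)=F(\pi(g)v_\lambda)$ for a unique continuous functional $F$ on $I_\lambda$.

**(F4)** (Kostant's cyclicity theorem [Ko] and the Casselman–Wallach theorem [BK].) Let $\operatorname{Re}\lambda\ge0$. Every $v\in I_\lambda$ equals $\int_Gh(g)\pi(g)v_\lambda\,dg$ for some $h$ with $\int_G|h(g)|\,\|\operatorname{Ad}g\|^jdg<\infty$ for all $j$.

**(F5)** ([GKRT, (3.2)] and the references there.) The preimage of $\Xi$ in $G_{\mathbb C}$ is the identity component of $\{x:x^{-1}G\subset K_{\mathbb C}A_{\mathbb C}\bar N_{\mathbb C}\}$.

We use Banach–Steinhaus in the form: a finite lower semicontinuous seminorm on a Fréchet space is continuous.

## 3. Smooth vectors are bounded convolution kernels

Fix $1<p<\infty$. For $h\in L^1_{\rm loc}(N)$ put
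$$C_hf(n)=\int_Nf(nx)h(x)\,dx,\qquad q(h)=\sup\{\|C_hf\|_p: f\in C_c^\infty(N),\ \|f\|_p\le1\}.$$
This seminorm may take the value $\infty$. It satisfies $q(h)\le\|h\|_1$, and it is invariant under left translations and under $h\mapsto h^a$. Fatou's lemma gives two further properties:

- $q$ is lower semicontinuous on $L^1_{\rm loc}$.
- If $h\in L^r$ with $1<r<\infty$, then $\|C_hf\|_p\le q(h)\|f\|_p$ for all $f\in L^p\cap L^{r'}$.

**Theorem 3.1.** If $\operatorname{Re}\lambda\ge0$ and $\lambda$ is regular, then $q$ is finite, and hence continuous, on $I_\lambda$.

The idea is to write a smooth vector as a sum of images of decaying functions on $N$ under intertwining operators. This is suggested by the Kirillov model for $\mathrm{SL}_2$ and by Casselman's basis for $p$-adic groups [Ca].

Fix a simple root $\alpha$, put $s=s_\alpha$, and use exponential coordinates on each factor of $N=U_\alpha N_\alpha$. Let $\mathcal S_k$ be the space of smooth functions on $N$ whose derivatives of order at most $k$ are $O((1+|x|)^{-k})$.

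**Lemma 3.2.** Let $\lambda\in i\mathfrak a^*$ with $\langle\lambda,\alpha\rangle\neq0$. For every $h\in C_c^\infty(N)$ and every $k$ there are $h_1\in\mathcal S_k$ and $h_2\in C_c^\infty(N)$ with
$$\pi_\lambda(s)h=h_1+\mathbf Jh_2.$$

*Proof.* We first claim that for each $l$, the space $JC_c^\infty(N_\alpha)\subset I^\alpha_\lambda$ realizes every $l$-jet at $\infty$. Otherwise there is a functional $T\ne0$ on $I_\lambda^\alpha$, supported at $\infty$, such that $T\circ J$ vanishes on $C_c^\infty(N_\alpha)$. Then $T\circ J$ is also supported at $\infty$.

The functionals on $I^\alpha_\lambda$ supported at $\infty$ are spanned by
$$\xi\mapsto\partial_X^\beta\,\xi(\exp(X)s)\big|_{X=0},\qquad X\in\bar{\mathfrak n}_\alpha,$$
in coordinates given by root vectors. These are eigenvectors of $A_\alpha$, with characters $a^{\lambda+\rho+j\alpha}$ for integers $j\ge0$. For $I^\alpha_{s\lambda}$ the characters are $a^{-\lambda+\rho+j\alpha}$. The two families are disjoint, because $\lambda|_{\mathfrak a_\alpha}$ is imaginary and nonzero. Since $J$ commutes with $A_\alpha$, we get $T\circ J=0$. Hence $T=0$, which proves the claim.

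So there is a continuous finite rank map $R:I^\alpha_\lambda\to C_c^\infty(N_\alpha)$ such that $\xi-JR\xi$ always has zero $l$-jet at $\infty$.

Next, if $l$ is large in terms of $k$, every $\xi\in I^\alpha_\lambda$ with zero $l$-jet at $\infty$ satisfies
$$|\partial^\beta\xi(x)|\le C\|\xi\|_{C^{l+1}(K\cap G_\alpha)}(1+|x|)^{-k}\qquad(x\in N_\alpha,\ |\beta|\le k). \tag{3.1}$$
Indeed, let $D\in\mathcal U(\mathfrak n_\alpha)$ have order at most $k$. Then $\pi(D)\xi$ has zero $(l-k)$-jet at $\infty$. Taylor's formula on the sphere and $\mathbf a(x)^\rho\le1$ give
$$|\pi(D)\xi(x)|\le C\|\xi\|_{C^{l+1}}\operatorname{dist}(x,\infty)^{l-k}.$$
The dilations of $N_\alpha$ have weights $1$ and possibly $2$, so $\operatorname{dist}(x,\infty)=O((1+|x|)^{-1/2})$. Each $\partial^\beta$ is a combination of such $\pi(D)$ with polynomial coefficients. This gives (3.1).

Finally, for $u\in U_\alpha$ and $g\in G_\alpha$ put
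$$\xi_u(g)=(\pi_\lambda(s)h)(ug)=h(s^{-1}us\cdot s^{-1}g).$$
The map $u\mapsto\xi_u\in I^\alpha_\lambda$ is smooth and compactly supported. Define $h_2(ux)=(R\xi_u)(x)$ and $h_1(ux)=(\xi_u-JR\xi_u)(x)$. Applying (3.1) to the $u$-derivatives of $\xi_u-JR\xi_u$ shows that $h_1\in\mathcal S_k$. ∎

*Proof of Theorem 3.1.*

**Step 1: $\lambda\in i\mathfrak a^*$.** The sets $wN\bar P$ cover $G$. By a partition of unity, every $v\in I_\lambda$ is a finite sum of vectors $\pi_\lambda(w)h$, where $h\in C_c^\infty(N)$ and $w$ is a product of elements $s_\alpha$. We prove
$$q(\pi_\lambda(w)h)<\infty\quad\text{for all regular }\lambda\in i\mathfrak a^*\text{ and all }h\in C_c^\infty(N) \tag{3.2}$$
by induction on the number of factors of $w$. The case $w=e$ is Young's inequality. Assume (3.2) for $w$, and consider $ws$ with $s=s_\alpha$.

The seminorm $q'(h)=q(\pi_\lambda(w)h)$ is lower semicontinuous on $L^2(N)$ and finite on $C_c^\infty(N)$. By Banach–Steinhaus there is $j$ with $q'(h)\le C\|h\|_{C^j}$ for smooth $h$ supported in the closed unit ball. By (2.1),
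$$q'(h^a)=a^{w^{-1}\rho-\rho}q'(h).$$
Rescaling by an element $a$ that contracts $N$, we find $L$ such that $q'(h)\le Cr^L\|h\|_{C^j}$ whenever $h$ is supported in $\{|x|\le r\}$ with $r\ge1$. A dyadic partition of unity and lower semicontinuity now show that $q'$ is finite on $\mathcal S_k$ for $k>\max(j,L,\dim N)$.

The operator $\mathbf J$ commutes with left translations by $N$. Hence $C_{\mathbf Jv}f=C_v(\mathbf J^tf)$ for $v\in L^2(N)$, and (F2) gives $q(\mathbf Jv)\le Cq(v)$. By Lemma 3.2,
$$q(\pi_\lambda(ws)h)\le q'(h_1)+q(\mathbf J\pi_{s\lambda}(w)h_2)\le q'(h_1)+Cq(\pi_{s\lambda}(w)h_2)<\infty .$$
The last term is finite by the induction hypothesis for the regular parameter $s\lambda$.

**Step 2: the general case.** Put $\mu=\operatorname{Re}\lambda$. The roots orthogonal to $\mu$ form a subsystem generated by simple roots. Let $G_0$ be the corresponding connected semisimple subgroup, $N_0=N\cap G_0$, and $\rho_0$ its half sum. Let $w_0\in K\cap G_0$ represent its longest Weyl element. Write $N=U\rtimes N_0$, where $U$ has the roots $\alpha$ with $\langle\mu,\alpha\rangle>0$.

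For $v\in I_\lambda$ and $g\in G$, the function $v(g\,\cdot)|_{G_0}$ lies in a principal series of $G_0$ with regular imaginary parameter. Let $Q(g)$ be its convolution norm on $L^p(N_0)$. By Step 1 for $G_0$, the function $Q$ is finite and continuous.

The function $Q$ is right invariant under $N_0$. It is also right invariant under $\theta U$, which $G_0$ normalizes. So it is right invariant under $N_0\,\theta U=w_0\bar Nw_0^{-1}$. Since $v(gax)=a^{\lambda+\rho}v(g\,axa^{-1})$, we also have
$$Q(ga)=a^{\mu+\rho-2\rho_0}Q(g)=a^{w_0(\mu+\rho)}Q(g).$$
The Iwasawa decomposition of $gw_0$ therefore gives
$$Q(g)\le(\max_KQ)\,\mathbf a(gw_0)^{\mu+\rho}=(\max_KQ)\,\mathbf a(w_0^{-1}gw_0)^{\mu+\rho}.$$

Now write $C_vf(n)=\int_U\int_{N_0}f(nux)v(ux)\,dx\,du$. For fixed $u$, the inner integral defines an operator of norm at most $Q(u)$ on $L^p(N)$, by Fubini over the cosets of $N_0$. Since $w_0$ normalizes $U$, Minkowski's inequality and (F1) give
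$$q(v)\le\int_UQ(u)\,du\le(\max_KQ)\int_U\mathbf a(u)^{\mu+\rho}du<\infty. \qquad∎$$

## 4. Boundary values

Throughout this section, $\operatorname{Re}\lambda\ge0$, $\mu\in W\operatorname{Re}\lambda$, and $\phi\in\mathcal E_\lambda$ satisfies
$$\|\phi\|_\mu:=\sup_{a\in A}a^{\mu-\rho}\|\phi(\,\cdot\,a)\|_{L^p(N)}<\infty .$$

By the mean value property of eigenfunctions, there is $h_0\in C_c^\infty(G)$ with
$$\phi(g)=\int_Gh_0(x)\phi(gx)\,dx. \tag{4.1}$$
Hölder's inequality in Iwasawa coordinates gives $|\phi(na)|\le Ca^{\rho-\mu-2\rho/p}$. Since $|\log a|$ is at most the distance from $naK$ to $eK$, (F3) applies. We obtain $F$ with $\phi(g)=F(\pi(g)v_\lambda)$.

For $v\in I_\lambda$ define
$$\nu(v)=\sup_{a\in A}a^{\mu-\rho}\,\big\|n\mapsto F(\pi(na)v)\big\|_{L^p(N)}.$$
If $g=n'a'k\in NAK$, then $\|\phi(\,\cdot\,ag)\|_p=\|\phi(\,\cdot\,aa')\|_p$. So (F4) and Minkowski's inequality give
$$\nu(v)\le C_v\|\phi\|_\mu, \tag{4.2}$$
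with $C_v$ independent of $\phi$. By Fatou's lemma and Banach–Steinhaus, $\nu$ is a continuous seminorm on $I_\lambda$.

Write $F|_N$ for the restriction of $F$ to $C_c^\infty(N)$. For $h\in C_c^\infty(N)$ put $F^h(v)=\int_Nh(n)F(\pi(n)v)\,dn$.

**Lemma 4.1.** If $\mu=\operatorname{Re}\lambda$, then $F|_N\in L^p(N)$, with norm at most $C\|\phi\|_\mu$. If $\mu\ne\operatorname{Re}\lambda$, then $F|_N=0$.

*Proof.* Fix $\psi\in C_c^\infty(N)$ with integral $1$. By (2.1), the function $n\mapsto F(\psi^a(n^{-1}\cdot))$ has $L^p$-norm at most $a^{\operatorname{Re}\lambda-\mu}\nu(\psi)$. Take $a=\exp(-tH)$ with $H\in\mathfrak a^+$ and let $t\to\infty$. These functions converge to $F|_N$ as distributions. The first assertion now follows from (4.2). The second follows because $(\operatorname{Re}\lambda-\mu)(H)>0$ when $\mu\ne\operatorname{Re}\lambda$. ∎

To recover $\phi$ we must also exclude a part of $F$ carried by the smaller Bruhat cells. We use Bruhat's method of transverse derivatives.

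**Lemma 4.2.** If $F|_N=0$, then $F=0$.

*Proof.* Suppose $F\neq0$. Then $F^h\ne0$ for some $h\in C_c^\infty(N)$, and $F^h|_N=0$. Among the cells $Nw\bar P/\bar P$ meeting $\operatorname{supp}F^h$, choose one of maximal dimension. Then $w\ne e$ in $W$. Fix $H\in w\mathfrak a^+$ and put $a_t=\exp(-tH)$.

*(a) For every $v\in I_\lambda$, the functions $g_t(n)=a_t^{\mu-\rho}F(\pi(na_t)v)$ tend weakly to $0$ in $L^p(N)$ as $t\to\infty$.*

Their norms are at most $\nu(v)$. Since $w\neq e$, some $\alpha\in\Sigma^+$ has $\alpha(H)<0$. Take $e\neq z\in\exp\mathfrak g^\alpha$. Then $a_t^{-1}za_t\to e$, so
$$\|g_t(\,\cdot\,z)-g_t\|_p\le\nu\big(\pi(a_t^{-1}za_t)v-v\big)\to0 .$$
Every weak limit point is thus an $L^p$ function that is right invariant under an infinite discrete subgroup. Such a function is zero, and (a) follows by reflexivity.

*(b) A vector for which (a) fails.*

Put $N^+=N\cap wNw^{-1}$ and $N^-=\bar N\cap wNw^{-1}$. The map $(x,y)\mapsto xyw\bar P$ identifies $N^+\times N^-$ with the open set $O=wN\bar P/\bar P$. The chosen cell is $\{y=e\}$.

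The elements $a_t$ preserve all cells and contract $O$ to the point $w\bar P$. So any other cell meeting $O$ has the chosen cell in its boundary, and hence has larger dimension. Therefore $F^h|_O$ is supported on $\{y=e\}$. It has finite order, since $G/\bar P$ is compact. By [Hö, Thm. 2.3.5], for $v$ compactly supported in $O$,
$$F^h(v)=\sum_\beta\big\langle F_\beta,\ \partial_y^\beta v(xyw)|_{y=e}\big\rangle .$$
Here the sum is finite, the $F_\beta$ are distributions on $N^+$, and $y$ is written in exponential coordinates given by root vectors.

Choose $\beta$ and $\eta\in C_c^\infty(N^+)$ with $\langle F_\beta,\eta\rangle\ne0$. Define $v$ by
$$v(xyw)=\psi(x)\,\chi(y)\,y^\beta/\beta!,$$
where $\psi,\chi$ are test functions, $\int\psi=1$, and $\chi=1$ near $e$. We have $(a^{-1}ya)^\beta=a^\tau y^\beta$ for some $\tau\in\mathfrak a^*$ with $\tau(H)\le0$. The roots of $N^+$, with multiplicity, sum to $\rho+w\rho$. Hence
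$$(\pi(a)v)(xyw)=a^{\rho-w\lambda+\tau}\,\psi^a(x)\,\chi(a^{-1}ya)\,y^\beta/\beta!.$$
Put $h'(n)=\int_{N^+}h(nx^{-1})\eta(x)\,dx$, a test function on $N$. Then
$$\int_Nh'g_t=a_t^{\mu-\rho}\int_{N^+}\eta(x)F^h(\pi(xa_t)v)\,dx=a_t^{\mu-w\lambda+\tau}\,\langle F_\beta,\eta*\psi^{a_t}\rangle .$$
The last bracket tends to $\langle F_\beta,\eta\rangle\neq0$. The factor in front has modulus $e^{t(w\operatorname{Re}\lambda-\mu-\tau)(H)}$. This is at least $1$, because $w\operatorname{Re}\lambda$ has the largest value at $H$ among the elements of $W\operatorname{Re}\lambda$. This contradicts (a). ∎

**Lemma 4.3.** If $\mu=\operatorname{Re}\lambda$ and $\langle\lambda,\alpha\rangle=0$ for some simple root $\alpha$, then $F=0$.

*Proof.* Let $f=F|_N\in L^p(N)$. By Lemma 4.2 it suffices to show $f=0$.

Fix $h\in C_c^\infty(N)$ and $\eta,\chi\in C_c^\infty(U_\alpha)$ with $\int\chi=1$. Let $\xi\in I^\alpha_\lambda$. Then $\chi\otimes\xi\in I_\lambda$: it is a compactly supported section over the open set $U_\alpha\times(N_\alpha\cup\{\infty\})\subset G/\bar P$. Pair the coefficient $n\mapsto F(\pi(na)(\chi\otimes\xi))$ with the test function $h*\eta$. By (2.1) and Hölder's inequality,
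$$|F^h((\eta*\chi^a)\otimes\xi^a)|\le C\qquad(a\in A).$$
Replace $a$ by $ab$, where $b^\alpha=1$, and let $b$ tend to infinity so as to contract $U_\alpha$. Since $\xi^{ab}=\xi^a$, we get
$$\sup_{a\in A}|F^h(\eta\otimes\xi^a)|<\infty. \tag{4.3}$$

Let $\xi_0$ be the left $\theta N_\alpha$-invariant section over the sphere minus $\{e\}$ with $\xi_0(s_\alpha)=1$. Because $\lambda|_{\mathfrak a_\alpha}=0$, it is positive and satisfies $\xi_0^a=\xi_0$. So all dyadic annuli in $N_\alpha$ have the same positive $\xi_0$-mass, and $\xi_0$ is not integrable near $e$.

Take $\xi=\vartheta\xi_0$, where $0\le\vartheta\le1$ is smooth, vanishes near $e$, and equals $1$ near $\infty$. Then $\xi^a-\xi\in C_c^\infty(N_\alpha)$. Moreover, $F^h|_N$ is the smooth function $f^h(x)=\int_Nh(n)f(nx)\,dn$. Put $g(x)=\int_{U_\alpha}\eta(u)f^h(ux)\,du$. By (4.3),
$$\int_{N_\alpha}g(x)\,\xi_0(x)\,\big(\vartheta(a^{-1}xa)-\vartheta(x)\big)\,dx$$
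stays bounded as $a^\alpha\to0$.

Suppose $g(e)\neq0$, and scale so that $g(e)=1$. By Fatou's lemma, the real part of the integral over a small neighbourhood of $e$ tends to $+\infty$. The rest stays bounded, a contradiction. So $g(e)=0$ for all $\eta$ and $h$. Hence $f^h(e)=0$ for all $h$, and $f=0$. ∎

## 5. The domain $\Lambda$ and the complexified kernel

We use general versions of the Gram determinants that appear for $\mathrm{GL}(n,\mathbb R)$ in [GKRT, §3.1]. Let $\bar{\mathfrak u}_0=\bar{\mathfrak n}$, and let $\bar{\mathfrak u}_1,\dots,\bar{\mathfrak u}_r$ be the nilradicals of the maximal parabolic subalgebras containing $\bar{\mathfrak p}$. Let $B$ be the Killing form, and extend $(X,X')=-B(X,\theta X')$ complex bilinearly. For an orthonormal basis $(e_i)$ of $\bar{\mathfrak u}_j$ put
$$\Phi_j(x)=\det\big((\operatorname{Ad}(x)e_i,\operatorname{Ad}(x)e_l)\big)_{i,l}\qquad(x\in G_{\mathbb C}).$$
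On $K_{\mathbb C}A_{\mathbb C}\bar N_{\mathbb C}$ we have $\Phi_j(ka\bar n)=a^{-\mu_j}\neq0$. Here $\mu_j$ is twice the sum of the roots of $\theta\bar{\mathfrak u}_j$, with multiplicity. The $\mu_1,\dots,\mu_r$ are positive multiples of the fundamental weights, so they form a basis of $\mathfrak a^*$.

In fact
$$K_{\mathbb C}A_{\mathbb C}\bar N_{\mathbb C}=\{\Phi_0\ne0\}. \tag{5.1}$$
To see the remaining inclusion, note that the $B$-orthogonal complement of $\mathfrak k_{\mathbb C}+\operatorname{Ad}(x)\bar{\mathfrak p}_{\mathbb C}$ is $\mathfrak s_{\mathbb C}\cap\operatorname{Ad}(x)\bar{\mathfrak n}_{\mathbb C}$. This lies in the radical of $(\cdot,\cdot)$ on $\operatorname{Ad}(x)\bar{\mathfrak n}_{\mathbb C}$, so it vanishes if $\Phi_0(x)\ne0$. The double coset $K_{\mathbb C}x\bar P_{\mathbb C}$ is then Zariski open. It must therefore equal the open double coset $K_{\mathbb C}A_{\mathbb C}\bar N_{\mathbb C}$.

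For $Y\in\mathfrak n$ and $k\in K$, the function $\zeta\mapsto\Phi_j(\exp(-\zeta Y)k)$ is a polynomial with value $1$ at $0$. Its degree is at most some $d$ depending only on $G$. Write
$$\Phi_j(\exp(-\zeta Y)k)=\prod_{l=1}^d\big(1-\zeta z_{jl}(Y,k)\big).$$
The $z_{jl}$ are the roots of a monic polynomial whose coefficients are continuous in $(Y,k)$.

*Proof of Theorem C.* Put $\tilde m(Y)=\max_{k,l}|z_{0l}(Y,k)|$. This function is continuous, and $\tilde m(tY)=|t|\tilde m(Y)$.

Suppose $\tilde m(Y)=0$. Let $\epsilon$ be a unit vector in the top exterior power of $\bar{\mathfrak n}$. The polynomial curve $\operatorname{Ad}(\exp tY)\epsilon$ has constant norm, so it is constant. Thus $Y$ normalizes $\bar{\mathfrak n}$, and $Y\in\bar{\mathfrak p}\cap\mathfrak n=0$.

Now consider
$$\mathcal Z(Y)=\{\zeta\in\mathbb C:\Phi_0(\exp(-\zeta Y)g)=0\text{ for some }g\in G\}.$$
By (F5) and (5.1), $\Lambda$ is the component of $0$ in $\{Y:i\notin\mathcal Z(Y)\}$.

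In the definition of $\mathcal Z(Y)$ it suffices to take $g\in K$. So for $Y\neq0$ the minimum of $|\zeta|$ on $\mathcal Z(Y)$ is $1/\tilde m(Y)$. The set $\mathcal Z(Y)$ is invariant under complex conjugation. It is also invariant under real translations, as one sees by replacing $g$ with $\exp(tY)g$. Consequently
$$\mathcal Z(Y)\cap\{|\operatorname{Im}\zeta|<1/\tilde m(Y)\}=\emptyset,\qquad \pm i/\tilde m(Y)\in\mathcal Z(Y). \tag{5.2}$$

So $\Lambda$ contains the star-shaped set $\{\tilde m<1\}$ and misses $\{\tilde m=1\}$. Being connected, it equals $\{\tilde m<1\}$. Hence $m=\tilde m$. Since $m$ has a positive minimum on the unit sphere, $\Lambda$ is bounded.

For the last assertion let $G=\mathrm{SL}(n,\mathbb R)$, $n\ge4$, with $\mathfrak n$ the strictly upper triangular matrices. By Gram–Schmidt, $x\in K_{\mathbb C}A_{\mathbb C}\bar N_{\mathbb C}$ if and only if the lower right principal minors of $x^Tx$ are nonzero. For $x=e^{-iY}g$ with $g\in G$, the real part of $x^Tx$ is the matrix of the quadratic form
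$$\xi\mapsto|\cos(Y)g\xi|^2-|\sin(Y)g\xi|^2 .$$
If $\tan Y$ has operator norm less than $1$, this form is positive definite, and so all principal minors of $x^Tx$ are nonzero. Therefore the connected set $\{\arctan T:T\in\mathfrak n,\ \|T\|<1\}$ lies in $\Lambda$. All power series here terminate.

The matrices $T_\pm=\pm(E_{12}+E_{23})+E_{34}$ have norm $1$ and satisfy $T_\pm^3=E_{14}$. So
$$\arctan T_\pm=T_\pm-\tfrac13E_{14}\in\overline\Lambda .$$
The midpoint of these two points is $Y=E_{34}-\frac13E_{14}$. If $g$ has last column $e_4$ and $x=e^{-\zeta Y}g$, the lower right entry of $x^Tx$ is $1+\frac{10}9\zeta^2$. Hence $m(Y)\ge\sqrt{10}/3>1$, and $Y\notin\overline\Lambda$. So $\Lambda$ is not convex. ∎

Write $\lambda+\rho=\sum_{j=1}^r\sigma_j\mu_j$, so that $v_\lambda=\prod_{j\ge1}\Phi_j^{-\sigma_j}$ on $G$. By (5.1) and (5.2), no $\Phi_j(\exp(-\zeta Y)k)$ vanishes in the strip $|\operatorname{Im}\zeta|<1/m(Y)$. So $t\mapsto\pi(\exp tY)v_\lambda$ extends to a holomorphic map $\zeta\mapsto v_{\zeta,Y}\in I_\lambda$ on that strip, with
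$$v_{\zeta,Y}(k)=\prod_{j\ge1}\prod_l\big(1-\zeta z_{jl}(Y,k)\big)^{-\sigma_j}.$$

**Lemma 5.1.** Let $Y\in\Lambda$, $|\operatorname{Im}\zeta|\le1$ and $b=|\zeta|\,m(Y)/(1-m(Y))$. With constants independent of $Y$ and $\zeta$,
$$\sup_K|v_{\zeta,Y}-1|\le Cb(1+b)^L,\qquad \|v_{i,Y}\|_{C^l(K)}\le C_l(1-m(Y))^{-L_l}\quad(l\ge0).$$

*Proof.* Each nonzero $z=z_{jl}(Y,k)$ satisfies $|\operatorname{Im}(1/z)|\ge1/m(Y)$, and in particular $|z|\le m(Y)$. For $0\le t\le1$ it follows that
$$\Big|\frac{\zeta z}{1-t\zeta z}\Big|=\frac{|\zeta|}{|1/z-t\zeta|}\le b,\qquad \frac1{1+b}\le|1-t\zeta z|\le1+b.$$
Also $|\arg(1-t\zeta z)|<\pi$, since $1-t\zeta z$ moves along a segment that starts at $1$ and avoids $0$. Hence $|\frac d{dt}v_{t\zeta,Y}(k)|\le Cb(1+b)^L$, which gives the first estimate.

For $\zeta=i$ the same bounds give $|\Phi_j(\exp(-iY)k)|\ge(1-m(Y))^d$, with bounded argument. The $k$-derivatives of $\Phi_j(\exp(-iY)k)$ are bounded because $\Lambda$ is bounded. The chain rule gives the second estimate. ∎

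## 6. Proof of Theorem A

We begin, as in [GKRT], with Bergman's inequality. The function $z\mapsto\phi(naz)$ is holomorphic on $N\exp(i\Lambda)\subset N_{\mathbb C}$. So for fixed compact neighbourhoods $B_1\subset N$ of $e$ and $B_2\subset\Lambda$ of $0$,
$$|\phi(na)|^p\le C\int_{B_2}\int_{B_1}|\phi(nan'\exp iY)|^p\,dn'\,dY.$$
Integrate over $n\in N$, absorbing $an'a^{-1}$ into $n$. For every $\lambda$ and every weight this gives
$$\|\phi\|_{\mathcal H}\le C_{\mathbf w}\|\phi\|_{\mathcal B}. \tag{6.1}$$

**Part (i).** Let $f\in L^p(N)$ and $Y\in\Lambda$. By analytic continuation from real $\zeta$,
$$P_\lambda f(na\exp\zeta Y)=\int_Nf\cdot\pi(na)v_{\zeta,Y}=a^{\rho-\lambda}\,C_{(v_{\zeta,Y})^a}f(n)\qquad(|\operatorname{Im}\zeta|\le1). \tag{6.2}$$
Hence $\gamma(Y)=q(v_{i,Y})$. Theorem 3.1 and Lemma 5.1 give $\gamma(Y)\le C(1-m(Y))^{-L}$. Since $\Lambda$ is bounded, $\int\gamma^p\mathbf w_\kappa<\infty$ for large $\kappa$. By (6.2) and the dilation invariance of $q$,
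$$\|P_\lambda f\|_{\mathcal H}\le\gamma(0)\|f\|_p,\qquad\|P_\lambda f\|_{\mathcal B}\le\Big(\int_\Lambda\gamma^p\mathbf w\Big)^{1/p}\|f\|_p. \tag{6.3}$$

The functional attached to $P_\lambda f$ by (F3) is $v\mapsto\int_Nfv$. So Lemma 4.1 gives $\|f\|_p\le C\|P_\lambda f\|_{\mathcal H}$.

Conversely, let $\phi\in\mathcal H^p_\lambda$, with functional $F$. By Lemma 4.1, $f=F|_N$ lies in $L^p(N)$. By (6.3), $\phi-P_\lambda f\in\mathcal H^p_\lambda$, and its functional vanishes on $C_c^\infty(N)$. Lemma 4.2 gives $\phi=P_\lambda f$.

So $P_\lambda$ is an isomorphism onto $\mathcal H^p_\lambda$. By (6.1) and (6.3), it is also an isomorphism onto $\mathcal B^p_{\lambda,\mathbf w}$.

**Part (ii).** By (6.1) it suffices to treat $\mathcal H^p_\lambda$. This space depends only on $W\lambda$ and $\mu=\operatorname{Re}\lambda$.

Suppose $\mu\ge0$ fails. Apply Section 4 to $\mu$ and an element $\lambda'\in W\lambda$ with $\operatorname{Re}\lambda'\ge0$. Since $\mu\ne\operatorname{Re}\lambda'$, Lemmas 4.1 and 4.2 give $\mathcal H^p_\lambda=0$.

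Suppose instead that $\mu\ge0$ and $\lambda$ is not regular. After moving $\lambda$ by the stabilizer of $\mu$ in $W$, we may assume that $\langle\operatorname{Im}\lambda,\alpha\rangle\ge0$ for all simple roots $\alpha\perp\mu$. A positive root orthogonal to $\lambda$ is a sum of simple roots orthogonal to $\mu$, and each of them must then be orthogonal to $\operatorname{Im}\lambda$. So Lemma 4.3 applies. ∎

## 7. Proof of Theorem B

For real $\lambda>0$ the normalized Poisson kernel is a probability density, so it decreases the $L^p$-norm. We show that this loss controls the gain caused by moving into the tube.

**An elementary inequality.** For $u,d\in\mathbb C$ put
$$\Theta(u,d)=|u+d|^p-|u|^p-p|u|^{p-2}\operatorname{Re}(\bar ud),$$
where the last term is $0$ if $u=0$. This function is convex in $d$, and
$$\Theta(u,d)\asymp|d|^2(|u|+|d|)^{p-2}$$
with constants depending only on $p$. To check this for $u\neq0$, rescale to $u=1$. Then use the positive definite Hessian at $d=0$, the growth like $|d|^p$ at infinity, and strict convexity in between. It follows that
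$$\Theta(u,\tau d)\le C_p\max(|\tau|^2,|\tau|^p)\,\Theta(u,d)\qquad(\tau\in\mathbb C). \tag{7.1}$$

**A pointwise estimate.** Let $\phi=\mathbf c(\lambda)^{-1}P_\lambda f$. Let $\mathbb E$ denote integration against the probability measure $\mathbf c(\lambda)^{-1}v_\lambda(x)\,dx$ on $N$. Fix $Y\in\Lambda$ and $n\in N$, and put
$$X(x)=f(nx),\qquad u=\mathbb EX=\phi(n),\qquad r_\zeta(x)=\frac{v_{\zeta,Y}(x)}{v_\lambda(x)}=v_{\zeta,Y}(\mathbf k(x)).$$
For real $\zeta$, translation invariance of $dx$ gives $\mathbb Er_\zeta=1$. By analytic continuation this holds for $|\operatorname{Im}\zeta|\le1$. So (6.2) gives
$$D(\zeta):=\phi(n\exp\zeta Y)-u=\mathbb E\big[(X-u)(r_\zeta-1)\big].$$

Put $\varepsilon(\zeta)=\sup_K|v_{\zeta,Y}-1|$. Note that $\mathbb E\,\Theta(u,X-u)=\mathbb E|X|^p-|u|^p$. Jensen's inequality and (7.1) therefore give
$$\Theta(u,D(\zeta))\le C_p\max\big(\varepsilon(\zeta)^2,\varepsilon(\zeta)^p\big)\,\big(\mathbb E|X|^p-|u|^p\big). \tag{7.2}$$

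**Averaging over the boundary of a strip.** Let $\omega$ be the harmonic measure at $0$ of the strip $|\operatorname{Im}\zeta|<1$. On each boundary line $\zeta=t\pm i$ it has density $1/(4\cosh(\pi t/2))$ and mass $\frac12$.

The function $D$ is holomorphic near the closed strip, and it has polynomial growth there by Lemma 5.1. So $\int D\,d\omega=D(0)=0$. When we integrate (7.2) against $\omega$, the linear term in $\Theta$ drops out:
$$\int|\phi(n\exp\zeta Y)|^p\,d\omega(\zeta)-|\phi(n)|^p\le\delta(Y)\,\big(\mathbb E|f(n\,\cdot)|^p-|\phi(n)|^p\big). \tag{7.3}$$
Here $\delta(Y)=C_p\int\max(\varepsilon^2,\varepsilon^p)\,d\omega$. All moments of $\omega$ are finite, so Lemma 5.1 gives, with new constants,
$$\delta(Y)\le C\,m(Y)\,(1-m(Y)^2)^{-L}. \tag{7.4}$$

Put $S(Y)=\int_N|\phi(n\exp iY)|^pdn$. Integrate (7.3) over $n$, using $\exp((t\pm i)Y)=\exp(tY)\exp(\pm iY)$. This yields
$$\tfrac12\big(S(Y)+S(-Y)\big)\le S(0)+\delta(Y)\big(\|f\|_p^p-S(0)\big). \tag{7.5}$$
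Also $S(0)\le\|f\|_p^p$, by Young's inequality.

**Choice of the weight.** Let $\ell=\dim\mathfrak n$. By Theorem C, the set $\{m<t\}$ has volume $t^\ell\operatorname{vol}(\Lambda)$. So (7.4) gives, in terms of the beta function,
$$\frac{\int_\Lambda\delta\,\mathbf w_\kappa}{\int_\Lambda\mathbf w_\kappa}\le C\,\frac{\mathrm B(\frac{\ell+1}2,\kappa-L+1)}{\mathrm B(\frac\ell2,\kappa+1)}=O(\kappa^{-1/2})\qquad(\kappa\to\infty).$$
Choose $\kappa_0$ so that this ratio is at most $1$ for $\kappa\ge\kappa_0$. Since $\mathbf w_\kappa$ is even, (7.5) gives
$$\int_\Lambda S\,\mathbf w_\kappa\le\|f\|_p^p\int_\Lambda\mathbf w_\kappa.$$
This is the upper bound in (1.2) at $a=e$.

For general $a$, put $f_a(x)=f(axa^{-1})$. Then
$$a^{\lambda-\rho}P_\lambda f(na\exp iY)=P_\lambda f_a(a^{-1}na\exp iY).$$
Apply the bound just proved to $f_a$. The same Jacobian appears on both sides, so "$\le$" holds in (1.2).

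For the reverse inequality, note that $v_{i,Y}\in L^1(N)$ has integral $\mathbf c(\lambda)$. Let $a=\exp(-tH)$ with $H\in\mathfrak a^+$ and $t\to\infty$. Then $\mathbf c(\lambda)^{-1}(v_{i,Y})^a$ is an approximate identity. By (6.2), $a^{\lambda-\rho}P_\lambda f(\,\cdot\,a\exp iY)\to\mathbf c(\lambda)f$ in $L^p(N)$ for each $Y\in\Lambda$. Fatou's lemma in $Y$ gives "$\ge$". ∎

**Remark 7.1.** For non-real $\lambda$, (1.2) can fail for every weight. Take a real hyperbolic space and $p=2$, with kernel $(1+|x|^2)^{-\lambda-n/2}$ on $N=\mathbb R^n$. Let $0<\operatorname{Re}\lambda<1$ and $\operatorname{Im}\lambda\ne0$. At $a=e$, the operator $\mathbf c(\lambda)^{-1}P_\lambda$ is the Fourier multiplier
$$b(\xi)=\frac{2^{1-\lambda}}{\Gamma(\lambda)}|\xi|^\lambda K_\lambda(|\xi|)=1-\frac{\Gamma(1-\lambda)}{\Gamma(1+\lambda)}\Big(\frac{|\xi|}2\Big)^{2\lambda}+O(|\xi|^2),$$
where $K_\lambda$ is the Macdonald function. The second term rotates as $\xi\to0$, so $|b|>1$ on some annulus. Let $\hat f\neq0$ be radial and supported there. For every integrable weight, Plancherel's theorem gives
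$$\int_\Lambda S\,\mathbf w=\int|\hat f(\xi)|^2|b(\xi)|^2\int_\Lambda\cosh(2Y\cdot\xi)\,\mathbf w(Y)\,dY\,d\xi>\|f\|_2^2\int_\Lambda\mathbf w .$$
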